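# Optimal estimation of stickiness and boundary local time in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion with a sticky (Wentzell) boundary in a smooth domain of $\mathbb R^d$ is observed at the times $i/n$ in $[0,1]$. We prove stable central limit theorems for estimators of its boundary local time, and local asymptotic mixed normality for its stickiness. The optimal rate is $n^{1/4}$ if $d=1$, or if the process has a nondegenerate diffusion along the boundary. It is $n^{1/2}$ if $d\ge2$ and there is no boundary diffusion. In both cases we compute the Fisher information and give an efficient estimator.

## 1. Introduction

At a sticky boundary, occupation time is proportional to local time, and the ratio is the stickiness. Anagnostakis [1] turned this into an estimator in dimension one. He counts the observations lying exactly on the sticky point, approximates the local time from the observations off that point, and takes the ratio. He proved that this is consistent.

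**Best previous results.** Anagnostakis and Mazzonetto extended consistency to all admissible bandwidths and to skew and oscillating thresholds [2], and to an estimator based on crossing counts [3]. They leave convergence rates and optimal limit laws as open questions; see the introductions of [2] and [3]. Without stickiness, rates of order $n^{1/4}$ are due to Jacod [7] and, at skew thresholds, to Mazzonetto [11] and Lejay–Mazzonetto [10]. With stickiness, I know of no rate or lower bound in any dimension, and of no estimation theorem for $d\ge2$.

**What is new.** We determine the optimal rate and the efficient limit law, in every dimension, for curved boundaries and variable coefficients. The answer for $d\ge 2$ has no one-dimensional analogue. Excursions too short to be observed displace the process along the boundary, and these displacements give the rate $n^{1/2}$ unless boundary diffusion masks them. For $d=1$ we show that the crossing estimator of [3] is efficient.

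**Ideas used.** We keep the ratio principle of [1]. Lemma 5(a) is a multidimensional form of the semigroup bound in [1] for test functions vanishing at the sticky point. The Cauchy law of the boundary trace of Brownian motion goes back to Spitzer [15]. The masking of a stable component by a Brownian one appears, for Lévy processes, in [4]. The use of Malliavin weights to expand likelihoods is due to Gobet [5].

## 2. Model and results

Let $D\subset\mathbb R^d$ be a domain with smooth compact boundary $\Gamma$. For functions, "smooth" means $C_b^\infty$. Consider the process in $\overline D$, with deterministic starting point, given by
$$dX_t=1_D(X_t)\{b(X_t)dt+\sigma(X_t)dW_t\}+1_\Gamma(X_t)\{v(X_t)dt+\tau(X_t)dW_t\}.\tag{1}$$
The coefficients are smooth and $a=\sigma\sigma^\top$ is uniformly elliptic.

Fix a smooth $\phi$ that equals, near $\Gamma$, the distance to $\Gamma$ in the metric $a^{-1}$, and is bounded away from $0$ on the rest of $D$. Put $\nu=a\nabla\phi$. We assume that on $\Gamma$
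$$\tau^\top\nabla\phi=0,\qquad \theta:=v\cdot\nabla\phi+\tfrac12\operatorname{tr}(\tau\tau^\top\nabla^2\phi)>0 .$$
Then (1) has a weak solution, unique in law and Markov ([6, §IV.7], applied in boundary charts). We use the filtration generated by $X$.

The process $Y=\phi(X)$ satisfies
$$dY_t=1_D(X_t)\{\mu\,dt+\nabla\phi^\top\sigma\,dW_t\}+dL_t,\qquad dL_t=(\theta1_\Gamma)(X_t)\,dt,$$
where $\mu=b\cdot\nabla\phi+\frac12\operatorname{tr}(a\nabla^2\phi)$. Thus $L$ is the boundary local time and $1/\theta$ is the stickiness.

Write $\Delta=1/n$ and $x_i=X_{i\Delta}$. Sums over $i$ run over $0\le i<n$. For smooth $f$ set
$$A(f)=\int_0^1(f1_\Gamma)(X_t)dt,\qquad \widehat A(f)=\Delta\sum_i(f1_\Gamma)(x_i),\qquad L(f)=A(f\theta).$$
The symbol $\Rightarrow$ denotes stable convergence, and $\mathcal N$ is a standard normal variable independent of $X$.

### The exit estimator

Define
$$\widehat L(f)=\sqrt{\pi\Delta/8}\,\sum_i(f1_\Gamma)(x_i)\,1_D(x_{i+1}).$$

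**Theorem 1.** For every $d\ge1$,
$$n^{1/4}\big(\widehat L(f)-L(f)\big)\Rightarrow\big(\sqrt{\pi/8}\;L(f^2)\big)^{1/2}\mathcal N .$$

### The tangential estimator

Let $d\ge2$ and $\tau=0$, and put $I_d=2(d-1)/(d+2)$. For $x\in\Gamma$ define
$$|z|_x^2=z^\top a(x)^{-1}z,\qquad \eta_x(z)=\nabla\phi(x)\cdot z,\qquad R_x(z)=\frac{z+\nu(x)}{|z+\nu(x)|_x^{d}}.$$
In this norm $\nu(x)$ is the unit inward normal, and $\eta_x(z)$ is the height of $z$ above the tangent plane.

The field $v$ is unknown. We assume that $a|_\Gamma$ is known, together with a constant $M$ such that, for all $x\in\Gamma$,
$$v(x)\in K_x:=\{w:|w|\le M,\ \eta_x(w)\ge1/M\}.$$
When $x_i\in\Gamma$, let $Z_i$ be the $|\cdot|_{x_i}$-orthogonal projection of $n(x_{i+1}-x_i)$ on the tangent plane, and put
$$\psi_i(w)=1-d\cdot1_\Gamma(x_{i+1})\frac{\eta_{x_i}(w)^2}{|Z_i-w|_{x_i}^2},\qquad w\in K_{x_i}.$$

Split the indices into consecutive blocks of length $\lceil n^{3/5}\rceil$. Let $\bar R_i$ be the average of $R_{x_j}(Z_j)1_\Gamma(x_{j+1})$ over those $j<i$ in the block of $i$ for which $x_j\in\Gamma$. An empty average is $0$. Let $w_i$ be a measurable minimiser of $|R_{x_i}(w)-\bar R_i|$ over $K_{x_i}$. We correct this pilot estimate by one scoring step:
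$$\widetilde L(f)=\Delta\sum_{i:\,x_i\in\Gamma}f(x_i)\,\eta_{x_i}(w_i)\big(1+\psi_i(w_i)/I_d\big).$$

**Theorem 2.** If $d\ge2$ and $\tau=0$, then
$$n^{1/2}\big(\widetilde L(f)-L(f)\big)\Rightarrow\big(A(f^2\theta^2)/I_d\big)^{1/2}\mathcal N .$$

### Optimality

Now let $\theta$ be a constant parameter. That is, $v=v_0+\theta\nu$, where $b,\sigma,\tau,v_0$ are fixed and $v_0\cdot\nabla\phi+\frac12\operatorname{tr}(\tau\tau^\top\nabla^2\phi)=0$ on $\Gamma$. Let $P_\theta^n$ be the law of $(x_0,\dots,x_n)$. We treat two cases.

| Case | Rate $r_n$ | Information $\mathcal I$ | Estimator $\hat\theta_n$ |
|---|---|---|---|
| (A) $\tau$ has rank $d-1$ on $\Gamma$ (automatic if $d=1$) | $n^{1/4}$ | $\sqrt{8/\pi}\,L(1)$ | $\widehat L(1)/\widehat A(1)$ |
| (B) $d\ge2$ and $\tau=0$ | $n^{1/2}$ | $I_d\,A(1)$ | $\widetilde L(1)/\widehat A(1)$ |

**Theorem 3.** In both cases there are statistics $S_n\Rightarrow\mathcal I^{1/2}\mathcal N$ such that, under $P_\theta$, for $\theta_h=\theta e^{h/r_n}$ and every bounded sequence $h=h_n$,
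$$\log\frac{dP^n_{\theta_h}}{dP^n_\theta}=hS_n-\tfrac12h^2\mathcal I+o_P(1).\tag{2}$$
On $\{A(1)>0\}$,
$$r_n(\hat\theta_n/\theta-1)=S_n/\mathcal I+o_P(1).\tag{3}$$
Suppose $X_0\in\Gamma$. Then $\mathcal I>0$ a.s. For all estimators $T_n$, and every bounded continuous even loss $l$ that is nondecreasing on $[0,\infty)$,
$$\lim_{c\to\infty}\liminf_n\sup_{|h|\le c}E_{\theta_h}\,l\big(r_n(T_n/\theta_h-1)\big)\ge E_\theta\, l(\mathcal I^{-1/2}\mathcal N),\tag{4}$$
with equality for $\hat\theta_n$. Moreover, no estimator of $L(1)$ has error $o_P(1/r_n)$ locally uniformly in $\theta$.

The estimators do not use $b$ or $v_0$, nor the value of $\tau$ in case (A).

**Corollary 4 (the setting of [1, 3]).** Let $X$ solve, on $\mathbb R$,
$$dX=1_{X\ne0}\{b(X)dt+\sigma(X)dW\},\qquad 1_{X=0}\,dt=\rho\,dL^0,$$
where $L^0$ is the semimartingale local time, $b$ and $\sigma$ are smooth, and $\inf\sigma>0$. Put
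$$N_n=\#\{i:x_i=0\neq x_{i+1}\},\qquad \widehat L^0=\sigma(0)\sqrt{\pi\Delta/8}\,N_n,\qquad \hat\rho_n=\Delta\,\#\{i:x_i=0\}/\widehat L^0 .$$
Then
$$n^{1/4}(\widehat L^0-L^0_1)\Rightarrow\big(\sigma(0)\sqrt{\pi/8}\,L_1^0\big)^{1/2}\mathcal N,$$
and $\sqrt{N_n}(\hat\rho_n/\rho-1)\Rightarrow\mathcal N$ on $\{L_1^0>0\}$. Theorem 3(A) holds with $\theta=1/(\rho\sigma(0))$, so $\hat\rho_n$ is efficient. For sticky Brownian motion, so is the crossing estimator of [3].

**Scope.** Theorems 1 and 2 allow an unknown function $\theta$, while the lower bounds are proved at constant $\theta$. I do not determine the optimal rate when $\tau$ has intermediate rank, nor the limit laws of the particular kernel statistics of [1, 2].

## 3. Estimates at the boundary

All constants are uniform in the starting point and, in the parametric model, locally uniform in $\theta$.

**Lemma 5.** Let $0<t\le1$ and $\varepsilon>0$.

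(a) $P_x(0<Y_t<\varepsilon)\le C\varepsilon/\sqrt t$. If $x\in\Gamma$, the bound improves to $C\varepsilon$.

(b) If $x\in\Gamma$, then $P_x(X_t\in D)=\theta(x)\sqrt{8t/\pi}+O(t)$.

*Proof.* Choose $\varepsilon_0>0$ such that $\alpha:=\nabla\phi^\top a\nabla\phi$ equals $1$ on $\{\phi\le2\varepsilon_0\}$. We may assume $\varepsilon\le\varepsilon_0$. Let $\varphi_r$ be the $N(0,r)$ density. For an interval $J\subset(0,\infty)$ put
$$w(r,y)=\int_J\{\varphi_r(y-z)-\varphi_r(y+z)\}dz .$$
This solves the heat equation and vanishes at $y=0$. For $t'<t$, Itô's formula gives
$$E_xw(t-t',Y_{t'})=w(t,\phi(x))+E_x\int_0^{t'}\Big[1_\Gamma\theta w_y+1_D\big(\mu w_y+\tfrac12(\alpha-1)w_{yy}\big)\Big]ds,\tag{5}$$
with the coefficients evaluated at $X_s$ and the derivatives of $w$ at $(t-s,Y_s)$.

Take $J=(0,\varepsilon)$. Then $|w_y|\le C\min(r^{-1/2},\varepsilon^2r^{-3/2})$, whose integral in $r$ is $O(\varepsilon)$. Also $|w_{yy}|\le C\varepsilon$ for $y\ge2\varepsilon_0$. Finally $w(t,\phi(x))\le\varepsilon/\sqrt t$, and this term vanishes if $x\in\Gamma$. Fatou's lemma as $t'\uparrow t$ proves (a).

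By (a) and Chebyshev's inequality,
$$P_x(Y_{t'}>0,\,Y_t=0)\le C\varepsilon/\sqrt{t'}+C(t-t')/\varepsilon^2.\tag{6}$$
Now take $J=(0,\infty)$ and $x\in\Gamma$. By (6), the left side of (5) tends to $P_x(Y_t>0)$. Here $w_y=2\varphi_r(y)$, and $w_{yy}$ is bounded for $y\ge2\varepsilon_0$. So (5) first gives $P_x(Y_t>0)\le C\sqrt t$. Inserting this bound and $E_x|X_s-x|\le C\sqrt s$ back into (5), we get
$$P_x(Y_t>0)=\int_0^t\big(\theta(x)+O(\sqrt s)\big)\sqrt{\frac{2}{\pi(t-s)}}\,ds+O(t).$$
This is (b). ∎

We record two consequences. For nonincreasing $h\ge0$, part (a) gives
$$E_x[h(Y_t);Y_t>0]\le Ct^{-1/2}\int_0^{\|\phi\|_\infty}h(y)dy,\tag{7}$$
and the factor $t^{-1/2}$ can be dropped if $x\in\Gamma$. Part (b) and (6) give
$$E\int_0^1\big|1_\Gamma(X_t)-1_\Gamma(x_{\lfloor nt\rfloor})\big|dt\to0.\tag{8}$$

For the ratio method to reach the rate $n^{1/2}$, the occupation time must be estimated faster than that.

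**Lemma 6.** For smooth $f$, $E|\widehat A(f)-A(f)|\le Cn^{-2/3}$.

*Proof.* Put $F_t=(f1_\Gamma)(X_t)$ and $\Phi_\omega(f)=\int_0^1e^{\mathrm i\omega t}F_t\,dt$ for $\omega\ge1$. Apply Itô's formula to the bounded process
$$f(X_t)\exp\{\mathrm i\omega t-(1-\mathrm i)\sqrt\omega\,Y_t\}.$$

In $D$, the drift terms of order $\omega$ cancel wherever $\alpha=1$. So the drift in $D$ is $O(1+\sqrt\omega e^{-\sqrt\omega Y_t})$, and by (7) its integral is bounded in $L^1$. By (7) again, the martingale part has second moment $O(\sqrt\omega)$. On $\Gamma$ the drift is $e^{\mathrm i\omega t}\{\mathrm i\omega f-(1-\mathrm i)\sqrt\omega\,\theta f+O(1)\}$. Hence
$$E|\Phi_\omega(f)|\le C\omega^{-1/2}E|\Phi_\omega(\theta f)|+C\omega^{-3/4}.$$
Applying this inequality also to $\theta f$ gives $E|\Phi_\omega(f)|\le C\omega^{-3/4}$.

We may assume $f\ge0$. Lemma 5(b) then gives $E(F_s-F_t)^+\le C\sqrt{t-s}$ for $s<t$. For $0<\delta<1$ put
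$$A^+=\frac1\delta\sum_i\int_{i\Delta}^{(i+\delta)\Delta}F_t\,dt,\qquad A^-=\frac1\delta\sum_i\int_{(i+1-\delta)\Delta}^{(i+1)\Delta}F_t\,dt .$$
It follows that
$$E(\widehat A(f)-A^+)^++E(A^--\widehat A(f))^+\le C\sqrt{\delta\Delta}+C\Delta.$$
Each $A^\pm$ integrates $F$ against a $\Delta$-periodic function of mean $1$, whose $j$th Fourier coefficient has modulus at most $\min(1,1/(\delta|j|))$. By Parseval's identity,
$$E|A^\pm-A(f)|\le C\sum_{j\ge1}\min\big(1,\tfrac1{\delta j}\big)(jn)^{-3/4}\le C\delta^{-1/4}n^{-3/4}.$$
Take $\delta=n^{-1/3}$. ∎

For the rest of this section let $d\ge2$ and $\tau=0$. By Lemma 5(b) and Doob's inequality,
$$E_x\int_0^t1_D(X_s)ds+E_x\sup_{s\le t}|X_s-x|^2\le Ct^{3/2},\qquad x\in\Gamma.\tag{9}$$
The next lemma says that $Z_0$ is nearly distributed as the harmonic measure of the tangent half-space, seen from $v(x)$.

**Lemma 7.** Let $x\in\Gamma$. On $\{\eta_x\ge0\}$, let $u$ be a $C^2$ function with $\operatorname{tr}(a(x)\nabla^2u)=0$ and $|\nabla^ju(z)|\le C(1+|z|)^{-1-j}$ for $j=0,1,2$. Then
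$$E_x[u(Z_0)1_\Gamma(X_\Delta)]=u(v(x))+O(\Delta\log n).$$

*Proof.* Put $F(x')=x'-x+\{\phi(x')-\eta_x(x'-x)\}\nu(x)$. Then $\eta_x\circ F=\phi$ and $\nabla F(x')=\mathrm{Id}+O(|x'-x|)$. The process
$$z_t=nF(X_t)+(1-nt)v(x),\qquad 0\le t\le\Delta,$$
stays in $\{\eta_x\ge0\}$. It starts at $v(x)$, and it ends at $Z_0$ if $X_\Delta\in\Gamma$.

Stop when $X$ leaves a small fixed ball about $x$. By (9), this changes $E_xu(z_\Delta)$ by $O(\Delta)$. Before stopping, $1+|z_t|\ge c(1+n|X_t-x|)$.

On $\Gamma$, the drift of $u(z_t)$ is $n\nabla u(z_t)\cdot\{\nabla F(X_t)v(X_t)-v(x)\}=O(1)$. In $D$, harmonicity bounds the drift by
$$Cn|\nabla u(z_t)|+Cn^2|X_t-x|\,|\nabla^2u(z_t)|\le Cn(1+nY_t)^{-2}.$$
By (7), this has bounded expectation on $\{Y_t>0\}$. Thus $E_xu(z_\Delta)=u(v(x))+O(\Delta)$. Finally, by (7), the event $\{X_\Delta\in D\}$ contributes at most $CE_x[(1+nY_\Delta)^{-1};Y_\Delta>0]=O(\Delta\log n)$. ∎

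To apply the lemma, use $|\cdot|_x$-orthonormal coordinates $z=(z',y)$ with $y=\eta_x(z)$. The function $q(z')=(1+|z'|^2)^{-1}$ has the harmonic extension
$$u(z',y)=\frac{1+y}{|z'|^2+(1+y)^2}\quad(d=2),$$
$$u(z',y)=(d-2)\int_1^\infty\frac{(y+h)(h^2-1)^{d/2-2}}{(|z'|^2+(y+h)^2)^{d/2}}\,dh\quad(d\ge3).$$
The second formula is a mixture of Poisson kernels, and its boundary values follow on substituting $s=h^2-1$. Derivatives of order $j$ of the kernel are $O((|z|+h)^{1-d-j})$. Hence $|\nabla^ju|\le C_j(1+|z|)^{-1-j}$ for all $j$. The function $u+\frac12z\cdot\nabla u$ is harmonic, obeys the same bounds, and extends $q^2$.

Harmonic measure from $(0,1)$ is the law of $\mathcal G/|G_0|$, where $(\mathcal G,G_0)$ is standard normal in $\mathbb R^{d-1}\times\mathbb R$. Under it, $q$ has the $\mathrm{Beta}(\frac12,\frac{d-1}2)$ law, with first two moments $1/d$ and $3/(d(d+2))$. Together with symmetry, this gives
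$$u(0,1)=1/d,\qquad \partial_yu(0,1)=-I_d/d,\qquad\nabla_{z'}u(0,1)=0 .$$

Let $E_i$ denote conditional expectation given $\mathcal F_{i\Delta}$. For $w=(w',\eta)\in K_{x_i}$, apply Lemma 7 to the two extensions composed with $(z',y)\mapsto((z'-w')/\eta,\,y/\eta)$. Taylor's formula at $(0,1)$ gives, on $\{x_i\in\Gamma\}$,
$$\eta_{x_i}(w)\big(1+E_i\psi_i(w)/I_d\big)=\theta(x_i)+O\big(|w-v(x_i)|^2+\Delta\log n\big),\tag{10}$$
$$E_i\psi_i(v(x_i))=O(\Delta\log n),\qquad E_i\psi_i(v(x_i))^2=I_d+O(\Delta\log n).\tag{11}$$

## 4. Proofs of Theorems 1 and 2

For Theorem 1 and case (A), put
$$r_n=n^{1/4},\qquad g_i=1_\Gamma(x_i)1_D(x_{i+1}),\qquad \iota=\sqrt{8/\pi}\,\theta.$$
For Theorem 2 and case (B), put
$$r_n=n^{1/2},\qquad g_i=1_\Gamma(x_i)\psi_i(v(x_i)),\qquad \iota=I_d.$$
In both settings let $S_n(f)=r_n^{-1}\sum_if(x_i)(g_i-E_ig_i)$.

**Lemma 8.** $S_n(f)\Rightarrow A(f^2\iota)^{1/2}\mathcal N$.

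*Proof.* We use the following case of Jacod's theorem [8, Theorem IX.7.28]. Consider an array of martingale differences whose sup norms tend to $0$. Suppose that its conditional variances, summed up to each time $t$, converge in probability to a continuous process $C_t$. Suppose also that its summed conditional covariances with every bounded martingale tend to $0$ in probability. Then its sum converges stably to $C_1^{1/2}\mathcal N$.

The $g_i$ are bounded. Lemma 5(b), or (11), gives uniformly in $i$
$$r_n^{-2}E_ig_i^2=\Delta(\iota1_\Gamma)(x_i)+o(\Delta),\qquad r_n^{-2}(E_ig_i)^2=o(\Delta).\tag{12}$$
By (8), the variance condition holds with $C_t=\int_0^t(f^2\iota1_\Gamma)(X_s)ds$.

By uniqueness in law, every martingale starting at $0$ is a stochastic integral against the martingale part of $X$ [8, Theorem III.4.29]. By $L^2$-density and Cauchy–Schwarz, it suffices to treat integrals $N$ with bounded integrand. Write $\delta_iN$ for the $i$th increment of $N$.

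In the first setting, Hölder's inequality gives $|E_i[g_i\delta_iN]|\le C(E_ig_i)^{3/4}\Delta^{1/2}\le C\Delta^{7/8}$. In the second, (9) gives $|E_i[g_i\delta_iN]|\le C\Delta^{3/4}$. In each setting the bound is $o(r_n/n)$, as required. ∎

*Proof of Theorem 1.* By Lemma 5(b),
$$n^{1/4}\big(\widehat L(f)-\widehat A(f\theta)\big)=\sqrt{\pi/8}\,S_n(f)+O(n^{-1/4}).\tag{13}$$
Apply Lemmas 6 and 8. ∎

*Proof of Theorem 2.* The function $\mathsf r(x)=R_x(v(x))$ is Lipschitz on $\Gamma$. On $K_x$, the map $R_x$ is injective with uniformly Lipschitz inverse. Hence
$$|w_i-v(x_i)|\le C|\bar R_i-\mathsf r(x_i)|.$$
Lemma 7 applies to each component of $R_x$. So each term of $\bar R_i$ is the sum of $\mathsf r(x_j)$, an error $O(\Delta\log n)$, and a bounded martingale difference.

Fix a block, and enumerate its indices with $x_j\in\Gamma$ by stopping times. The average of the first $l$ martingale differences has second moment at most $C/l$. Summing over $l$ gives $C\log n$ per block. Next apply (9) at the first such index. The subsequent oscillation of $\mathsf r(x_j)$ within the block has second moment at most $C(n^{-2/5})^{3/2}=Cn^{-3/5}$. There are $O(n^{2/5})$ blocks, so
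$$\sum_iE\big[|w_i-v(x_i)|^2;\,x_i\in\Gamma\big]\le Cn^{2/5}\log n=o(\sqrt n).\tag{14}$$

The pilot $w_i$ is $\mathcal F_{i\Delta}$-measurable. By (10) and (14), the conditional means of the terms of $\widetilde L(f)$ add up to $\widehat A(f\theta)+o_P(n^{-1/2})$. The map $w\mapsto\eta_{x_i}(w)\psi_i(w)$ is uniformly Lipschitz. So by (14), replacing $w_i$ with $v(x_i)$ in the centred terms costs $o(n^{-1/2})$ in $L^2$. Therefore
$$n^{1/2}\big(\widetilde L(f)-\widehat A(f\theta)\big)=S_n(f\theta)/I_d+o_P(1).\tag{15}$$
Apply Lemmas 6 and 8. ∎

## 5. The likelihood of one transition

Use the parameter $\lambda=\log\theta$, with true value $\lambda_0=\log\theta_0$. Let $p_\lambda=p_\lambda(x,\cdot)$ be the law of $X_\Delta$ started at $x$. Define $g$ by $g_i=g(x_i,x_{i+1})$, computed at $\lambda_0$. For $\epsilon=O(1/r_n)$ put
$$e_n(x)=\int\Big(\sqrt{dp_{\lambda_0+\epsilon}}-\big(1+\tfrac\epsilon2g(x,\cdot)\big)\sqrt{dp_{\lambda_0}}\Big)^2 .$$

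**Proposition 9.** Assume (A) or (B), and that $\mu=0$ near $\Gamma$. Then, uniformly in $x$,
$$e_n(x)\le o(\Delta)+C\Delta\,1_D(x)e^{-\phi(x)^2/(2\Delta)}.$$

The path laws for different $\theta$ are singular on $\{A(1)>0\}$, so Girsanov's theorem gives no score. Instead we parametrise the normal component by data whose laws are equivalent.

### Step 1: coordinates

Moving a fixed distance in time $\Delta$ has probability $O(\Delta^2)$. So $e_n(x)=O(\Delta^2)$ outside a fixed neighbourhood of $\Gamma$.

Cover that neighbourhood by finitely many boundary normal charts $(u,y)\in\mathbb R^k\times[0,\infty)$ for the metric $a^{-1}$, where $k=d-1$ and $y=\phi$. By the Gauss lemma, $\nabla u_l^\top a\nabla\phi=0$ for each $l$. Hence, until it leaves the chart, $X$ has the law of the following pair $(U,Y)$. The process $Y$ is a sticky reflected Brownian motion,
$$dY=1_{Y>0}\,dB^0+\theta1_{Y=0}\,dt,$$
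and
$$dU=1_{Y>0}\{\Sigma(U,Y)dB+m(U,Y)dt\}+1_{Y=0}\{\Sigma^\Gamma(U)dB+m^\Gamma(U)dt\},$$
with $B$ independent of $Y$. The coefficients of $U$ do not depend on $\theta$. The matrix $\Sigma$ has bounded inverse. So has $\Sigma^\Gamma$ in case (A), while $\Sigma^\Gamma=0$ in case (B).

Extend the coefficients smoothly to the half-space, keeping these properties and making them independent of $y$ for large $y$. This changes $p_\lambda$ by $O(\Delta^2)$ in total variation. We may therefore work with the extended system, started at $x=(u,y)$.

In case (B), for $y=0$, put $\Sigma_*=\Sigma(u,0)$ and
$$\zeta=\theta_0^{-1}\Sigma_*^{-1}\{n(U_\Delta-u)-m^\Gamma(u)\}.$$
By (9), $n|U_\Delta-u|^2\to0$ in probability. Linearising the chart therefore shows that $g$ differs by $o(1)$ in $L^2(p_{\lambda_0})$ from
$$1-d\cdot1_{Y_\Delta=0}\,(1+|\zeta|^2)^{-1}.$$
Since $\epsilon^2=O(\Delta)$ in this case, we may replace $g$ by this function.

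### Step 2: the normal path

On the event that $Y$ hits $0$ before time $\Delta$, cut its path at its first and last zeros in $[0,\Delta]$. (For this classical decomposition in density form, see [12].) Put $j=1_{Y_\Delta>0}$, so that the final piece is empty when $j=0$. Let $t_*$ be the duration of the middle piece.

Let $Q$ be the law of a reflected Brownian path $\gamma$ from $0$, run until its Skorokhod local time reaches $1$. Its duration $T$ has the law of $G_0^{-2}$. Given $\gamma$ and $t_*$, define $s_0,s_1>0$ by
$$s_0+s_1=t_*,\qquad s_1=\theta^2s_0^2\,T.\tag{16}$$
Build a middle piece as follows. Scale $\gamma$ by $\theta s_0$ in space and by $\theta^2s_0^2$ in time. Then insert time at zero at rate $1/\theta$ per unit of local time. The result spends time $s_0$ at zero and time $s_1$ away from zero.

Let $\xi$ consist of the initial piece, the final piece and $\gamma$. Write $Y^{\lambda,\xi}$ for the concatenated path. Define a measure $\Lambda(d\xi)$, not depending on $\lambda$, as follows.

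- The initial piece is Brownian motion from $y$ stopped at $0$, restricted to durations $t_1<\Delta$.
- The final piece is either empty, with weight $1$, or the first $t_2<\Delta-t_1$ time units of an excursion, with weight $dt_2\,\mathbf n(\,\cdot\,;\text{lifetime}>t_2)$. Here $\mathbf n$ is Itô's measure, with $\mathbf n(\text{lifetime}>t)=\sqrt{2/(\pi t)}$.
- Independently of these, $\gamma$ has law $Q$.

**Claim.** On the hitting event, the law of $Y|_{[0,\Delta]}$ is the image of $\pi_\lambda(\xi)\Lambda(d\xi)$ under $\xi\mapsto Y^{\lambda,\xi}$, where
$$\pi_\lambda=\theta^{\,j}\,(1+4\theta^2Tt_*)^{-1/2}.\tag{17}$$

To prove this, reduce to $y=0$ by the strong Markov property. Integrate the law of $Y|_{[0,t]}$ against $dt$.

The times with $Y_t=0$ contribute $ds_0$ times the law of $Y$ stopped when its time at zero reaches $s_0$. By the time-change construction of $Y$ and Brownian scaling, this stopped path is the middle piece above, with $\gamma\sim Q$. By the excursion compensation formula [14, Ch. XII], the times with $Y_t>0$ contribute the same path followed by a partial excursion, with weight $\theta\,ds_0\,dt_2\,\mathbf n$.

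From (16), $dt_*/ds_0=(1+4\theta^2Tt_*)^{1/2}$. Changing variables proves the claim for almost every horizon. Tested against a bounded continuous path functional, both sides are continuous in the horizon by dominated convergence. So the claim holds for every horizon.

Put $\kappa=\min(1,T\Delta)$. From (16) and (17),
$$\pi_\lambda\le C,\qquad\partial_\lambda\log\pi_\lambda=j+O(\kappa),\qquad s_1\le C\Delta\kappa.\tag{18}$$
From the definition of $\Lambda$ and the bound $Q(T>t)\le t^{-1/2}$,
$$\begin{gathered}\Lambda(1)\le Ce^{-y^2/(2\Delta)},\qquad \Lambda(j=1)\le C\sqrt\Delta\,e^{-y^2/(2\Delta)},\\ Q(\kappa)\le C\sqrt\Delta,\qquad Q(\kappa;T\Delta\le\delta)\le C\sqrt{\delta\Delta}.\end{gathered}\tag{19}$$

### Step 3: the tangential component

If $k=0$, set $H=0$ and skip this step. Otherwise fix $\xi$ and $\lambda$, and write $Y=Y^{\lambda,\xi}$.

Changing $\lambda$ to $\lambda'$ changes $(s_0,s_1)$ to $(c_0^2s_0,c_1^2s_1)$, say, and multiplies the heights of the middle piece by $c_1$. Undo this deterministic time change. Under $\lambda'$, the conditional law of $U_\Delta$ is then obtained by solving $dU=\Sigma_t(U)dB+m_t(U)dt$, where
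$$(\Sigma_t,m_t)=\begin{cases}(c_1\Sigma,\;c_1^2m)(\cdot,c_1Y_t)&\text{in the middle piece, when }Y_t>0,\\ (c_0\Sigma^\Gamma,\;c_0^2m^\Gamma)&\text{when }Y_t=0,\\ (\Sigma,m)(\cdot,Y_t)&\text{in the outer pieces.}\end{cases}$$

A dot denotes the derivative in $\lambda'$ at $\lambda$. By (16),
$$\dot s_1=-\dot s_0=\frac{2s_0s_1}{s_0+2s_1}.$$
Let $\beta_t$ equal $1$, $|\dot s_0|/s_0$ and $0$ in the three cases above. Then $\dot\Sigma_t$, $\dot m_t$ and their spatial derivatives are $O(\beta_t)$. Also $0\le\beta_t\le1$ and $\int\beta_t\,dt\le3s_1$.

Put $\chi_t=1$ in case (A) and $\chi_t=1_{Y_t>0}$ in case (B). Let $V=\int_0^\Delta\chi_t\,dt$, so that $V\ge s_1$. Let $J_t=\partial U_t/\partial u$, and let $\mathcal D$ be the Malliavin derivative in $B$. Then $\mathcal D_tU_\Delta=J_\Delta J_t^{-1}\Sigma_t(U_t)$ [13, §§2.2–2.3]. Define
$$G=J_\Delta^{-1}\dot U_\Delta,\qquad\Theta_t=V^{-1}\chi_t\,\Sigma_t(U_t)^{-1}J_t,$$
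with $\Theta_t=0$ when $\chi_t=0$. Then $\int_0^\Delta\mathcal D_tU_\Delta\,\Theta_tG\,dt=\dot U_\Delta$. Integration by parts gives, for smooth $f$,
$$\partial_\lambda Ef(U_\Delta)=E[f(U_\Delta)H],\qquad H=G\cdot\!\int_0^\Delta\Theta_t^\top dB_t-\int_0^\Delta\operatorname{tr}(\mathcal D_tG\,\Theta_t)\,dt .\tag{20}$$

The following estimates hold in every $L^p$, uniformly in $t$ and $\xi$, by the Burkholder and Gronwall inequalities. First,
$$U_t-u=O(\sqrt V+\Delta),\qquad J_t^{\pm1}=\mathrm{Id}+O(\sqrt\Delta),\qquad\mathcal D_tJ_\Delta^{-1}=O(1).$$
Next, $\dot U$ solves the linearised equation with forcing $\dot\Sigma_t(U_t)dB+\dot m_t(U_t)dt$, so $\dot U_t=O(\sqrt{s_1})$. Finally, $\mathcal D_t\dot U$ solves the linearised equation from time $t$, with initial value $\dot\Sigma_t(U_t)+O(\sqrt{s_1})$ and total forcing $O(\sqrt{s_1})$. Hence
$$G=\int_0^\Delta\dot\Sigma_t(u)dB_t+O(\sqrt{s_1\Delta}),\qquad\mathcal D_tG=\dot\Sigma_t(u)+O(\sqrt{s_1}+\beta_t\sqrt\Delta).\tag{21}$$
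Substituting in (20) gives
$$\|H\|_4\le C\sqrt{s_1/V}.\tag{22}$$

We also need a Gaussian approximation in total variation. Put
$$\bar U=V^{-1/2}\Big(U_\Delta-u-\int_0^\Delta m_t(u)dt\Big)=V^{-1/2}\int_0^\Delta\Sigma_t(u)dB_t+O\big(\sqrt\Delta+\Delta^2/\sqrt V\big).$$
The covariance of the Gaussian term lies in a fixed compact set of positive definite matrices. Repeating the integration by parts with $G$ replaced by the columns of $J_\Delta^{-1}$ gives $|E\nabla f(\bar U)|\le C\|f\|_\infty$. So the laws of $\bar U$ have densities bounded in $BV$. Since $BV$ embeds compactly in $L^1_{\rm loc}$, we obtain:

**(G)** Along any sequence with $\Delta\to0$ and $\Delta^2/\sqrt V\to0$, the total variation distance between the laws of $\bar U$ and of its Gaussian term tends to $0$.

### Step 4: the score

Put $\Xi=\partial_\lambda\log\pi_\lambda+H$ on the hitting event, and $\Xi=0$ off it. Off that event, the law of $X_\Delta$ does not depend on $\lambda$. On it, $Y_\Delta$ is determined by $\xi$ alone. So (17), (20) and Fubini's theorem give the identity of measures
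$$p_{\lambda_1}-p_{\lambda_0}=\int_{\lambda_0}^{\lambda_1}\ell_\lambda\,p_\lambda\,d\lambda,\qquad\ell_\lambda=E_\lambda[\Xi\mid X_\Delta].\tag{23}$$
We claim that, uniformly for $|\lambda-\lambda_0|\le|\epsilon|$,
$$\|\ell_\lambda-g\|^2_{L^2(p_\lambda)}\le r_n^2\Delta\cdot\begin{cases}Ce^{-y^2/(2\Delta)},&y>0,\\ o(1),&y=0.\end{cases}\tag{24}$$

*Interior starting point.* Here $g=0$. In case (A), $V=\Delta$, so (18) and (22) give $E[\Xi^2\mid\xi]\le C(j+\kappa)$. In case (B) they give $E[\Xi^2\mid\xi]\le C$. Jensen's inequality and (19) now yield (24).

For $y=0$ we argue along arbitrary sequences of starting points and of parameters $\lambda\to\lambda_0$.

*Boundary starting point, case (A).* Here $g=j$. The variable $\Xi'=\Xi-j$ satisfies $E[\Xi'^4\mid\xi]\le C\kappa^2$. Fix $\delta>0$ and let $F=\{j=0,\ T\Delta>\delta\}$. By (19),
$$E[\Xi'^2;F^c]\le C\Delta+C\sqrt{\delta\Delta},\qquad P(F)\le C\sqrt{\Delta/\delta}.$$
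Let $\Pi=P(F\mid X_\Delta)$. Two applications of Cauchy–Schwarz give
$$E\big[E[\Xi'1_F\mid X_\Delta]^2\big]\le E[\Pi\,\Xi'^2;F]\le CP(F)^{1/2}E[\Pi^2;F]^{1/2}.$$

For fixed $c>0$, the event $\{\Pi>c\}$ depends only on $X_\Delta$ and has probability at most $P(F)/c\to0$. Since $P(j=0)\to1$, its conditional probability tends to $0$ along some sequence of values of $\xi$ with $j=0$. By (G), the conditional laws of $X_\Delta$ along any two such sequences are mutually contiguous; this is trivial if $k=0$. So that conditional probability tends to $0$ uniformly over all $\xi$ with $j=0$.

It follows that $E[\Pi^2;F]\le(c^2+o(1))P(F)$. As $c$ is arbitrary, $F$ contributes $o(\sqrt\Delta)$. Letting $\delta\to0$ proves (24).

*Boundary starting point, case (B).* The event $\{j=1\}$ has vanishing probability, and $\Xi$ is bounded in $L^4$. Fix $\gamma$ and take $j=0$. Then
$$\pi_\lambda\to1,\quad\partial_\lambda\log\pi_\lambda\to0,\quad V=s_1\sim\theta_0^2T\Delta^2,\quad\frac{\dot s_1}{2s_1}\to1,\quad\sup_t Y_t\to0 .$$
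The vector $\mathcal G=s_1^{-1/2}\int\chi_t\,dB_t$ is standard normal in $\mathbb R^k$. By (21), $G=\sqrt{s_1}(\Sigma_*\mathcal G+o(1))$. When $\chi_t=1$ we also have $\mathcal D_tG=\Sigma_*+o(1)$ and $\Theta_t=s_1^{-1}(\Sigma_*^{-1}+o(1))$. Therefore
$$H=|\mathcal G|^2-k+o_P(1),\qquad\zeta=\sqrt T\,\mathcal G+o_P(1).$$

Integrate over $\gamma$ by dominated convergence. We find that $\Xi-(|\zeta|^2/T-k)\to0$ in probability. By (G), the law of $(T,\zeta)$ converges in total variation to that of $(T,\sqrt T\mathcal G)$, with $T$ and $\mathcal G$ independent.

Under this limit law, and given $\zeta$, the variable $1/T$ is Gamma with shape $d/2$ and rate $(1+|\zeta|^2)/2$. Hence
$$E\big[|\zeta|^2/T-k\mid\zeta\big]=1-\frac d{1+|\zeta|^2},$$
which is the value of $g$ on $\{j=0\}$.

Truncating $\Xi$ and using its $L^4$ bound, we conclude that $E[f(\zeta)(\Xi-g)]\to0$ uniformly over measurable $|f|\le1$. On $\{j=0\}$, $\zeta$ determines $X_\Delta$. So $\ell_\lambda-g\to0$ in $L^1$, and then in $L^2$ by the $L^4$ bound. This proves (24).

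### Step 5: conclusion

By (23), the $p_\lambda$ have densities with respect to a common measure that are absolutely continuous in $\lambda$, with derivative $\ell_\lambda p_\lambda$. Differentiate $e^{-(\lambda-\lambda_0)g/2}\sqrt{p_\lambda}$ and use Minkowski's inequality. Since $g$ is bounded,
$$\big\|\sqrt{p_{\lambda_0+\epsilon}}-e^{\epsilon g/2}\sqrt{p_{\lambda_0}}\big\|_2^2\le C\epsilon^2\sup_{|\lambda-\lambda_0|\le|\epsilon|}\|\ell_\lambda-g\|^2_{L^2(p_\lambda)}.$$
Replacing $e^{\epsilon g/2}$ by $1+\epsilon g/2$ costs $C\epsilon^4p_{\lambda_0}(g^2)$, which is $o(\Delta)$ by (12). Now (24) proves Proposition 9. ∎

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Take $S_n=S_n(1)$. Since $\mathcal I=A(\iota)$, its stable limit is given by Lemma 8. Formula (3) follows from (13) and (15).

To prove (2), suppose first that $\mu=0$ near $\Gamma$. Put $\epsilon=h/r_n$. Proposition 9 and (7) give
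$$\sum_iEe_n(x_i)\le o(1)+C\Delta\Big(1+\sum_{1\le i<n}i^{-1/2}\Big)\to0 .$$
Let $\varpi_i=(dp_{\lambda_0+\epsilon}/dp_{\lambda_0})^{1/2}(x_i,x_{i+1})-1$, using the absolutely continuous part. The singular part has mass at most $e_n(x_i)$. So
$$E_i(\varpi_i-\epsilon g_i/2)^2\le e_n(x_i),\qquad|2E_i\varpi_i+E_i\varpi_i^2|\le e_n(x_i).$$
By (12) and the boundedness of $g$, both $\sum\varpi_i^2$ and $\sum E_i\varpi_i^2$ equal $h^2\mathcal I/4+o_P(1)$, and $\max|\varpi_i|\to0$ in probability. The log-likelihood ratio is therefore
$$\begin{aligned}2\sum\log(1+\varpi_i)&=2\sum(\varpi_i-E_i\varpi_i)-\sum E_i\varpi_i^2-\sum\varpi_i^2+o_P(1)\\&=hS_n-\tfrac12h^2\mathcal I+o_P(1).\end{aligned}$$

For general $b$, let $P^\circ_\theta$ be the model with drift $b^\circ=b-\mu\nu$. Its normal drift vanishes near $\Gamma$, so (2) holds for it. Put $c=1_D\,\mu\nabla\phi$. By Girsanov's theorem,
$$\mathcal E:=\frac{dP_\theta}{dP^\circ_\theta}=\exp\Big(\int_0^1c(X)\cdot dX-\frac12\int_0^1\big(c\cdot(b+b^\circ)\big)(X)\,dt\Big).$$
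Let $\mathcal E_n$ be the same expression with left Riemann sums. It is a function of the observations and does not involve $\theta$. By (8), $\mathcal E_n\to\mathcal E$ in $P_\theta^\circ$-probability, locally uniformly in $\theta$. The variables $\mathcal E^{\pm1}$ are bounded in $L^2$. Truncating $\mathcal E_n$ therefore shows that
$$E^\circ_\theta[\mathcal E\mid x_0,\dots,x_n]\,/\,\mathcal E_n\to1$$
in the same sense.

By (2) for $P^\circ$, the laws $P^{\circ,n}_{\theta_h}$ and $P^{\circ,n}_\theta$ are mutually contiguous. So the conditional densities at $\theta_h$ and at $\theta$ have ratio tending to $1$, under $P^\circ_\theta$ and hence under $P_\theta$. The log-likelihood ratios of the two models thus differ by $o_P(1)$. By Lemma 5(b) and (11), their statistics $S_n$ differ by $o(1)$. This proves (2).

If $X_0\in\Gamma$, Lemma 5(b) shows that the expected fraction of $[0,t]$ spent on $\Gamma$ tends to $1$ as $t\downarrow0$. Hence $\mathcal I>0$ a.s. Then (2) is local asymptotic mixed normality, with observable information $\widehat A(\iota)\to\mathcal I$. Inequality (4) is the local asymptotic minimax theorem for such experiments [9]. Equality for $\hat\theta_n$ follows from (3) and Le Cam's third lemma.

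Finally, suppose that $\check L$ estimated $L(1)=\theta A(1)$ with error $o_P(1/r_n)$, locally uniformly in $\theta$. By Lemma 6 and contiguity, $T_n=\check L/\widehat A(1)$ would have error $o_P(1/r_n)$ under every $\theta_h$ with $h$ bounded. This contradicts (4). ∎

*Proof of Corollary 4.* The map $x\mapsto\int_0^xdy/\sigma(y)$ reduces the equation to unit volatility and a smooth drift. It divides the local time by $\sigma(0)$.

When the drift is zero, the modulus of the transformed process solves (1) on $D=(0,\infty)$ with $\theta=1/(\rho\sigma(0))$. The proof of Lemma 8 applies unchanged in the filtration of the signed process. In Step 2 of Section 5, add to $\xi$ the sign of the final piece. This is a fair coin whose law does not depend on $\lambda$, so Proposition 9 holds as before. The drift is restored by the Girsanov argument just given, since an equivalent change of measure preserves stable convergence. Theorems 1 and 3(A) thus hold. The pivotal form follows from $N_n/\sqrt n\to\mathcal I$ in probability.

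For sticky Brownian motion, the estimator of [3] is $4\sqrt{2/\pi}\,n^{-1/2}C^{(2)}_n/C^{(1)}_n$. Here $C_n^{(2)}$ counts the steps with $x_ix_{i+1}\le0$, and $C_n^{(1)}$ omits from this count the steps with $x_i=x_{i+1}=0$. By [3], the number of strict sign changes is $O_P(1)$. Entrances to $0$ and exits from $0$ alternate. So
$$C_n^{(1)}=2N_n+O_P(1),\qquad C_n^{(2)}=\#\{i:x_i=0\}+O_P(\sqrt n).$$
On $\{L_1^0>0\}$ that estimator therefore equals $\hat\rho_n(1+O_P(n^{-1/2}))$, and it is efficient. ∎
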